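\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{factA}{Fact A}
\newtheorem*{factB}{Fact B}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

\title[The extremal monomial property by reduction to $\slt$]
{The extremal monomial property of $q$-characters\\ by reduction to $\slt$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frenkel and Hernandez conjectured that the $q$-character of a simple
finite-dimensional module over a quantum affine algebra has an extremal monomial
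property for each element of the Weyl group, and they proved it for simple
reflections. Negu\c{t} proved the general case using quiver Grassmannians and
reflection functors. We deduce the case of simple reflections from standard
facts by a one-line computation, and the general case by a short induction on
length. The proof is uniform in the Cartan type and uses no geometry and no
cluster algebras.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement}
Let $\g$ be a complex simple Lie algebra with Cartan matrix $(C_{ij})_{i,j\in I}$,
simple roots $\alpha_i$, fundamental weights $\omega_i$ and Weyl group $W$. Let
$d_i$ be the relatively prime positive integers with $d_iC_{ij}=d_jC_{ji}$. Fix
$q\in\C^\times$, not a root of unity, and put $q_i=q^{d_i}$. All modules over the
untwisted quantum affine algebra $U_q(\widehat\g)$ are finite-dimensional and of
type~1.

Let $\M$ be the group of Laurent monomials $M=\prod_{i,a}Y_{i,a}^{u_{i,a}(M)}$,
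where $i\in I$ and $a\in\C^\times$. The weight of $M$ is
$\wt M=\sum_{i,a}u_{i,a}(M)\,\omega_i$. The monomial
\[
A_{i,a}=Y_{i,aq_i^{-1}}Y_{i,aq_i}
\prod_{j:\,C_{ji}<0}\ \prod_{s=C_{ji}+1,\,C_{ji}+3,\,\dots,\,-C_{ji}-1}Y_{j,aq^s}^{-1}
\]
has weight $\alpha_i$. Write $M\le N$ if $NM^{-1}$ is a product, possibly empty,
of monomials $A_{j,a}$. If $M\le N$ and $\wt M=\wt N$, then $M=N$.

The simple modules $L(m)$ are indexed by the dominant monomials $m$, that is,
those with nonnegative exponents. A monomial \emph{occurs} in a module $V$ if it
has a nonzero coefficient in the $q$-character $\chi_q(V)\in\Z[\M]$ of \cite{FR}.
Chari's automorphisms of $\M$ \cite{C} are
\begin{equation}\label{eq:T}
T_i(M)=M\prod_a A_{i,aq_i}^{-u_{i,a}(M)},
\end{equation}
and $T_w=T_{i_1}\cdots T_{i_k}$ for a reduced expression $w=s_{i_1}\cdots s_{i_k}$.
Clearly $\wt T_w(M)=w(\wt M)$.

\begin{theorem}\label{main}
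Let $w\in W$ and let $m$ be dominant. Every monomial $M$ occurring in $L(m)$
satisfies $T_w^{-1}(M)\le m$. Equivalently,
\[
\chi_q(L(m))\in T_w(m)\cdot\Z\bigl[\,T_w(A_{j,a})^{-1}\bigr]_{j\in I,\ a\in\C^\times}.
\]
Moreover, $T_w(m)$ occurs with multiplicity one.
\end{theorem}

Frenkel and Hernandez also express this property through their $X$-series, whose
definition we recall in Section~\ref{sec:X}.

\begin{corollary}\label{cor:X}
For all $w\in W$ and $j\in I$, every eigenvalue of the renormalized $X$-series
$X^N_{w(\omega_j)}(z)$ on $L(m)$ is a polynomial in $z$.
\end{corollary}

\subsection{Previous results}
For $w=e$, Theorem~\ref{main} is due to Frenkel and Mukhin \cite[Theorem~4.1]{FM}.
The multiplicity one statement is due to Chari \cite{C}.

Theorem~\ref{main} and Corollary~\ref{cor:X} are Conjectures 4.4 and 6.9 of
Frenkel and Hernandez \cite{FH}. Their main theorem \cite[Theorems 6.12 and 6.13]{FH}
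is the case of a simple reflection $s_i$; they also treat the longest element.
For $s_i$ they reduce to the fundamental modules $L(Y_{l,1})$ and compute
$T_i(A_{j,a})$ for each value of $C_{ij}$. They then prove the resulting
inequalities between exponents by induction on weight, separately for $l\ne i$
and $l=i$.

Negu\c{t} \cite{N} proved the conjectures for all $w$, and his is the only
general proof we know of. It starts from the formula of Hernandez and Leclerc
\cite{HL} for fundamental $q$-characters in terms of Euler characteristics of
quiver Grassmannians, which rests on cluster algebras and quivers with potential.
He embeds these varieties in a family of generalized graded quiver varieties
depending on a stability condition. He then constructs reflection maps between
them, and checks that these maps respect the quiver relations and stability.

\subsection{What is new}
The statements are known; our contribution is the proof in
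Section~\ref{sec:proof}. It has two ingredients.
\begin{enumerate}
\item If $M$ occurs in a module, then $T_i^{-1}(M)$ need not occur. However, it is
obtained from a monomial that does occur by dividing by some $A_{i,a}$'s.
This gives the theorem of Frenkel and Hernandez at once, with no induction and no cases.
\item To pass from $w$ to a longer element $s_iw$, it then suffices to know that
$T_w^{-1}(A_{i,a})\ge1$. This positivity follows from the theorem for $w$ itself,
applied to one auxiliary module.
\end{enumerate}
In particular, a reduction to $\slt$ is possible (compare \cite[Remark~4.9]{FH}).
We use no result of \cite{FH}, \cite{HL} or \cite{N}. The two standard facts on
which the proof rests are reproved in Section~\ref{sec:facts}, and the case $w=e$
is not assumed.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Let $x^\pm_{i,s}$, $h_{i,r}$, $k_i^{\pm1}$ ($s\in\Z$, $r\in\Z\setminus\{0\}$) be
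the Drinfeld generators. A module $V$ is the direct sum of the joint generalized
eigenspaces $V_M$, $M\in\M$, of the $k_i$ and $h_{i,r}$, and
$\chi_q(V)=\sum_M(\dim V_M)\,M$ \cite{FR}. The vectors of $V_M$ have weight $\wt M$.
The module $L(m)$ is spanned by the vectors $x^-_{i_1,s_1}\cdots x^-_{i_p,s_p}v$,
$p\ge 0$, where $v$ spans $L(m)_m$ \cite[\S12.2]{CP2}.

Since $V$ is a finite-dimensional $U_q(\g)$-module, its weight multiplicities are
$W$-invariant, and $x^-_{i,0}$ is injective on each weight space whose weight
$\mu$ satisfies $\mu(\alpha_i^\vee)>0$. The two standard facts hold for every
module $V$ and every $i\in I$.

\begin{factA}
We have $x^\pm_{i,s}V_M\subset\bigoplus_{a}V_{MA_{i,a}^{\pm1}}$ for all $M\in\M$ and $s\in\Z$.
\end{factA}

\begin{factB}
If $M$ occurs in $V$, there are a monomial $N$ occurring in $V$ and integers $c_a$ such that
\begin{equation}\label{eq:B}
M=N\prod_aA_{i,aq_i}^{-c_a},\qquad 0\le c_a\le u_{i,a}(N)\quad\text{for all }a\in\C^\times .
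\end{equation}
\end{factB}

The only factors of $A_{i,b}$ with first index $i$ are $Y_{i,bq_i^{-1}}$ and
$Y_{i,bq_i}$. So \eqref{eq:T} gives $T_i(A_{i,aq_i^{-1}})=A_{i,aq_i}^{-1}$, and hence
\begin{equation}\label{eq:Tinv}
T_i^{-1}(A_{i,aq_i}^{-1})=A_{i,aq_i^{-1}},\qquad
T_i^{-1}(N)=N\prod_aA_{i,aq_i^{-1}}^{-u_{i,a}(N)}\quad(N\in\M).
\end{equation}

Let $(P_w)$ be the statement that $T_w^{-1}(M)\le m$ for every dominant $m$ and
every $M$ occurring in $L(m)$. The statement $(P_e)$ follows by applying Fact~A to
the spanning vectors above.

\subsection*{Step 1: simple reflections}
Let $M$ occur in $L(m)$, and choose $N$ as in Fact~B. By \eqref{eq:B} and \eqref{eq:Tinv},
\begin{equation}\label{eq:key}
T_i^{-1}(M)=N\prod_aA_{i,aq_i^{-1}}^{-n_a},\qquad\text{where } n_a=u_{i,a}(N)-c_a\ge0 .
\end{equation}
Thus $T_i^{-1}(M)\le N\le m$, the last inequality being $(P_e)$. This proves
$(P_{s_i})$, which is the theorem of Frenkel and Hernandez.

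\subsection*{Step 2: positivity}
Suppose that $(P_w)$ holds and that $\ell(s_iw)>\ell(w)$. We claim that
\begin{equation}\label{eq:pos}
T_w^{-1}(A_{i,a})\ge1\qquad\text{for all }a\in\C^\times .
\end{equation}

For any dominant $m$, the weight space of $L(m)$ of weight $w(\wt m)$ is
one-dimensional. Its monomial $M$ satisfies $T_w^{-1}(M)\le m$ by $(P_w)$. The two
sides have the same weight, so they are equal. Thus $(P_w)$ alone implies that
\begin{equation}\label{eq:ext}
T_w(m)\text{ occurs in $L(m)$ with multiplicity one.}
\end{equation}

Now take $m_0=\prod_jY_{j,1}$, of weight $\rho=\sum_j\omega_j$. The root
$w^{-1}(\alpha_i)$ is positive, so $(w\rho)(\alpha_i^\vee)>0$. Hence $x^-_{i,0}$ is
nonzero on the line $L(m_0)_{T_w(m_0)}$. By Fact~A, the monomial
$T_w(m_0)A_{i,b}^{-1}$ occurs in $L(m_0)$ for some $b$. Applying $(P_w)$ to it gives
\[
m_0\,T_w^{-1}(A_{i,b})^{-1}\le m_0 ,
\]
which is \eqref{eq:pos} for $a=b$. The substitution $Y_{j,c}\mapsto Y_{j,ca/b}$
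commutes with every $T_j$, preserves $\le$, and sends $A_{i,b}$ to $A_{i,a}$. So
\eqref{eq:pos} holds for every $a$.

\subsection*{Step 3: induction}
Suppose again that $(P_w)$ holds and that $\ell(s_iw)>\ell(w)$, so that
$T_{s_iw}=T_iT_w$. Let $M$ occur in $L(m)$. Apply $T_w^{-1}$ to \eqref{eq:key},
then use \eqref{eq:pos}, and then use $(P_w)$ for $N$:
\[
T_{s_iw}^{-1}(M)=T_w^{-1}(N)\prod_aT_w^{-1}(A_{i,aq_i^{-1}})^{-n_a}
\ \le\ T_w^{-1}(N)\ \le\ m .
\]
This proves $(P_{s_iw})$. By induction on length, $(P_w)$ holds for all $w\in W$,
and so does \eqref{eq:ext}. \qed

\begin{remark}
The braid relations were not used. The proof works if $T_w$ denotes the product
along any given reduced word, and \eqref{eq:ext} with $m=Y_{j,a}$ then shows that
this product does not depend on the word. The idea of studying an extremal vector
through one $\slt$ at a time, as in Step~2, goes back to Chari \cite{C}. For a
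sign-coherence result related to \eqref{eq:pos}, see \cite[Theorem~7.8]{GHL}.
\end{remark}

\section{The two standard facts}\label{sec:facts}

Fact~A can be found in \cite[\S3]{MY} and \cite[Proposition~3.1]{Y}. Fact~B is the
usual restriction to $U_{q_i}(\widehat{\mathfrak{sl}}_2)$ of \cite{FM,H}, and it is
also an ingredient of the proof in \cite{FH}. We include proofs for completeness.

Put $[n]_x=(x^n-x^{-n})/(x-x^{-1})$. Write $\langle h,M\rangle$ for the eigenvalue
on $V_M$ of a linear combination $h$ of the $h_{j,r}$. By the definition of $V_M$,
\begin{equation}\label{eq:eig}
\langle h_{j,r},M\rangle=\frac{[r]_{q_j}}{r}\sum_au_{j,a}(M)\,a^r,
\qquad\text{and so}\qquad
\langle h_{j,r},A_{i,a}\rangle=\frac{[rC_{ji}]_{q_j}}{r}\,a^r .
\end{equation}

\begin{proof}[Proof of Fact A]
The generator $x^\pm_{i,s}$ has weight $\pm\alpha_i$ and satisfies the Drinfeld relation
\[
[h_{j,r},x^\pm_{i,s}]=\pm\frac{[rC_{ji}]_{q_j}}{r}\,x^\pm_{i,r+s}.
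\]
Fix the sign, and let $E\subset\End V$ be the span of the $x^\pm_{i,s}$, $s\in\Z$.
The operator $t=\pm[2]_{q_i}^{-1}\ad h_{i,1}$ on $E$ sends $x^\pm_{i,s}$ to
$x^\pm_{i,s+1}$. It is surjective, hence invertible, and
$\ad h_{j,r}=\pm r^{-1}[rC_{ji}]_{q_j}\,t^r$ on $E$.

Decompose $E=\bigoplus_{a\in\C^\times}E_a$ into generalized eigenspaces of $t$. By
\eqref{eq:eig}, the only eigenvalue of $\ad h_{j,r}$ on $E_a$ is
$\langle h_{j,r},A_{i,a}^{\pm1}\rangle$. Since $h(xv)=[h,x]v+x(hv)$, generalized
eigenvalues add under the action map $E\otimes V\to V$. Therefore
$E_aV_M\subset V_{MA_{i,a}^{\pm1}}$.
\end{proof}

\begin{proof}[Proof of Fact B]
First let $\g=\slt$ and $V=L(N)$, with $N=\prod_aY_a^{u_a}$. Then $V$ is a
subquotient of a tensor product of two-dimensional modules $L(Y_a)$, each taken
$u_a$ times \cite{CP1}. The $q$-character is multiplicative, and
$\chi_q(L(Y_a))=Y_a(1+A_{aq}^{-1})$ \cite{FR}. So every $M$ occurring in $V$ is a
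monomial of $N\prod_a(1+A_{aq}^{-1})^{u_a}$, which is \eqref{eq:B}.

In general, let $G\subset\M$ be the subgroup generated by the $A_{i,a}$,
$a\in\C^\times$. Let $\pi$ be the homomorphism which sets $Y_{j,a}=1$ for all
$j\neq i$. It is injective on $G$. Indeed, since $q$ is not a root of unity, a
nontrivial product $\prod_aA_{i,a}^{e_a}$ has $e_b\neq0$ and $e_{bq_i^2}=0$ for some
$b$, and then it contains $Y_{i,bq_i}$ with exponent $e_b$.

By Fact~A, the space $V'=\bigoplus_{M'\in MG}V_{M'}$ is a module over
$U_{q_i}(\widehat{\mathfrak{sl}}_2)$, acting through $x^\pm_{i,s}$, $h_{i,r}$ and
$k_i^{\pm1}$. Its monomials are the $\pi(M')$, for $M'\in MG$ occurring in $V$.
Choose a composition factor of $V'$ in which $\pi(M)$ occurs. Its highest monomial
is $\pi(N)$ for some $N\in MG$ occurring in $V$. By the first paragraph, there are
integers $0\le c_a\le u_{i,a}(N)$ for which the equality in \eqref{eq:B} holds after
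applying $\pi$. Both sides of that equality lie in $MG$, so they are equal.
\end{proof}

\section{The $X$-series: proof of Corollary~\ref{cor:X}}\label{sec:X}

The translation between monomials and $X$-series is due to Frenkel and Hernandez
\cite[\S\S5--6]{FH}. We recall their definitions and check it directly.

For $r>0$, let $\widetilde C(q^r)$ be the inverse of the quantum Cartan matrix
$C(q^r)=([C_{kl}]_{q_k^r})_{k,l\in I}$. Put
\[
\xi_{j,r}=\frac{1}{[d_j]_q[r]_{q_j}}\sum_{l\in I}[d_l]_q\,\widetilde C_{lj}(q^r)\,h_{l,-r},
\qquad
X_j(z)=\exp\Bigl(\sum_{r>0}\xi_{j,r}z^r\Bigr).
\]
The $\xi_{j,r}$, $j\in I$, form a basis of the span $H_r$ of the $h_{j,-r}$. The
operator $T_i$ acts linearly on $H_r$ by
\[
T_i(\xi_{j,r})=\xi_{j,r}-\delta_{ij}\,\frac{q_i^r}{[r]_{q_i}}\,h_{i,-r}.
\]
The $X$-series and its renormalization on $L(m)$ are
\[
X_{w(\omega_j)}(z)=\exp\Bigl(\sum_{r>0}T_w(\xi_{j,r})z^r\Bigr),\qquad
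X^N_{w(\omega_j)}(z)=f_{j,m}(z)^{-1}X_{w(\omega_j)}(z),
\]
where $f_{j,m}(z)$ is the eigenvalue of $X_j(z)$ on the highest weight vector.

We have $[d_l]_q[rC_{lk}]_{q_l}=[rd_kC_{kl}]_q=[d_k]_q[r]_{q_k}C_{kl}(q^r)$. So
\eqref{eq:eig} gives
\begin{equation}\label{eq:dual}
\langle\xi_{j,r},A_{k,a}\rangle=\delta_{jk}\,\frac{a^{-r}}{r}.
\end{equation}
By \eqref{eq:eig}, \eqref{eq:dual} and \eqref{eq:Tinv}, every $M\in\M$ satisfies
\[
\langle T_i(\xi_{j,r}),M\rangle
=\langle\xi_{j,r},M\rangle-\delta_{ij}\,\frac{q_i^r}{r}\sum_au_{i,a}(M)\,a^{-r}
=\langle\xi_{j,r},T_i^{-1}(M)\rangle .
\]
By linearity and iteration, $\langle T_w(h),M\rangle=\langle h,T_w^{-1}(M)\rangle$
for all $h\in H_r$ and $w\in W$.

Now let $M$ occur in $L(m)$. By Theorem~\ref{main},
$T_w^{-1}(M)=m\prod_{k,a}A_{k,a}^{-v_{k,a}}$ with integers $v_{k,a}\ge0$. By
\eqref{eq:dual}, the eigenvalue of $X^N_{w(\omega_j)}(z)$ on $L(m)_M$ is
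\[
\exp\Bigl(\sum_{r>0}\bigl\langle\xi_{j,r},\,m^{-1}T_w^{-1}(M)\bigr\rangle z^r\Bigr)
=\prod_a(1-za^{-1})^{v_{j,a}},
\]
which is a polynomial. \qed

\medskip
Like \cite[Theorem~6.12]{FH}, the corollary concerns eigenvalues. We make no claim
about the stronger conjectures of \cite{FH} that the operators
$X^N_{w(\omega_j)}(z)$ themselves, and the renormalized generalized Baxter
operators, are polynomial.

\end{document}
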